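\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sz}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A linear bound for faces of Gram spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a base-point-free space of forms of degree $d$ in $n$ variables, of codimension $k\le d-1$. Vill proved that the codimension of $U^2$ is bounded in terms of $k$ alone, which restricts the dimensions of faces of Gram spectrahedra of smooth forms. We give a short, self-contained proof by linear algebra and dimension counts. It yields $\codim U^2\le 4k$, where the earlier bound was cubic in $k$. This is optimal up to a factor of $2$.
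\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,d\ge 2$ and let $f\in\R[x_1,\dots,x_n]_{2d}$ be a sum of squares. The positive semidefinite Gram matrices of $f$ form a convex set $\gram(f)$, its Gram spectrahedron. A relative interior point of a face $F\subseteq\gram(f)$ gives a representation $f=p_1^2+\dots+p_r^2$ with linearly independent forms $p_i$, and $r$ is called the rank of $F$. Put $U=\spn(p_1,\dots,p_r)$ and let $U^2$ be the span of all products of two elements of $U$. Scheiderer \cite[Proposition 3.6]{scheiderer} showed that
\begin{equation}\label{eq:face}
\dim F=\binom{r+1}{2}-\dim U^2.
\end{equation}
If $f$ is non-singular, then $U$ is base-point-free, that is, its elements have no common zero in complex projective space. To bound $\dim F$ for such $f$, one therefore has to bound $\codim U^2$ for base-point-free $U$.

Let $m(n,d,k)$ be the largest value of $\codim U^2$ over all subspaces $U\subseteq\C[x_1,\dots,x_n]_d$ of codimension $k$, base-points allowed. This number is unbounded in $n$. In contrast, Vill \cite[Theorem 8.11]{vill2020} proved that $\codim U^2\le m(3k,k,k)$ if $U$ is base-point-free and $k\le d-1$. In \cite{vill2023} he obtained the explicit bound $k^2+\binom{k+2}{3}$, the best one we are aware of. Both proofs change the number of variables and lower the degree until only finitely many cases remain. They rely on generic initial ideals and on theorems of Macaulay, Gotzmann and Green.

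We prove the following statement, which implies both of these bounds (Remark~\ref{rem:compare}).

\begin{thm*}[Corollary \ref{cor:main}]
Let $1\le k\le d-1$. Every base-point-free subspace $U$ of codimension $k$ in $\R[x_1,\dots,x_n]_d$ or $\C[x_1,\dots,x_n]_d$ satisfies
\[
\codim U^2\le 4k.
\]
The bound improves to $2k$ if $d\ge 2k$, and to $k$ if $d\ge k(k+2)$.
\end{thm*}

The proof needs none of the tools just mentioned. Section~\ref{sec:prelim} contains two standard dimension counts. In Section~\ref{sec:rank} we use a block triangular matrix to show that a base-point-free subspace of codimension less than $2d$ generates all forms of degree $2d$. For $n,d\ge3$ this is a weak form of a theorem of Blekherman \cite[Theorem 2.5]{blekherman}, which we do not use.

The main step is a count in Section~\ref{sec:bound}. Any $4k+1$ independent functionals vanishing on $U^2$ are annihilated by a common subspace whose codimension is at most quadratic in $k$. The base locus of such a subspace has dimension at most $3$, so four elements of $U$ remove it. These four elements impose only $4k$ linear conditions on the functionals. Some non-zero functional survives, and this contradicts Section~\ref{sec:rank}.

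\section{Preliminaries}\label{sec:prelim}

Extending scalars from $\R$ to $\C$ changes neither $\codim U$ nor $\codim U^2$, so we work in $A=\C[x_1,\dots,x_n]$. For a subspace $V\subseteq A_d$, the codimension is taken in $A_d$ unless we say otherwise, and $\sz(V)\subseteq\P^{n-1}$ is the set of common zeros. The dual of a vector space $E$ is written $E^\vee$. For the sake of an induction, $n=1$ is allowed in this section and the next.

From algebraic geometry we need only the basic properties of dimension. Among them is the fact that a projective variety of dimension $e$ meets every linear subspace of codimension at most $e$ \cite[Theorem I.7.2]{hartshorne}.

\begin{lem}\label{lem:split}
A non-zero subspace $K\subseteq A_d$ with $\codim K\le 2d$ contains a product of $d$ non-zero linear forms.
\end{lem}
\begin{proof}
For $n\le 2$ every non-zero form is such a product. Let $n\ge 3$. The multiplication map $\P(A_1)^d\to\P(A_d)$ has finite fibers by unique factorization. Its image is thus a projective variety of dimension $d(n-1)\ge 2d$, and meets $\P(K)$.
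\end{proof}

\begin{lem}\label{lem:complete}
Let $c\ge1$ and let $U,V\subseteq A_d$ be subspaces such that $U$ is base-point-free and $\codim V<\binom{d+c}{c}$. Then there are $u_1,\dots,u_c\in U$ for which $V+\spn(u_1,\dots,u_c)$ is base-point-free.
\end{lem}
\begin{proof}
Suppose that $\sz(V)$ has an irreducible component of dimension at least $c$. Then some $c+1$ of the variables are algebraically independent in its homogeneous coordinate ring. The forms of degree $d$ in these variables make up a space of dimension $\binom{d+c}{c}$ that meets $V$ only in $0$, contrary to the hypothesis. Hence $\dim\sz(V)\le c-1$.

Let $Z\subseteq\P^{n-1}$ be closed and non-empty. Since $U$ is base-point-free, a general $u\in U$ vanishes identically on no component of $Z$. So $Z\cap\sz(u)$ is empty or has smaller dimension than $Z$. Starting from $\sz(V)$, we reach the empty set in at most $c$ such steps.
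\end{proof}

\section{Ranks of functionals}\label{sec:rank}

We show that a non-zero functional has large rank if it vanishes on all multiples of a base-point-free subspace.

\begin{dfn}
Let $a,b\ge 0$ and $\lambda\in A_{a+b}^\vee$. We write $\rk_{a,b}(\lambda)$ for the rank of the bilinear form
\[
A_a\times A_b\to\C,\qquad (p,q)\mapsto\lambda(pq).
\]
A form $g$ \emph{annihilates} $\lambda$ if $\lambda$ vanishes on all multiples of $g$ in $A_{a+b}$. A subspace annihilates $\lambda$ if each of its elements does.
\end{dfn}

If $\lambda\ne0$, then $\rk_{a,b}(\lambda)\ge1$. If a linear form $l\neq0$ annihilates $\lambda$, then $\lambda$ descends to a functional of the same rank on $(A/(l))_{a+b}$, and $A/(l)$ is a polynomial ring in $n-1$ variables.

\begin{prop}\label{prop:rank}
Let $K\subseteq A_d$ be base-point-free with $\codim K\le 2d$. Let $0\le a,b\le d$ with $s:=a+b-d\ge0$, and suppose that $K$ annihilates $0\ne\lambda\in A_{a+b}^\vee$. Then
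\begin{enumerate}
\item $\rk_{a,b}(\lambda)\ge s+1$,
\item $\rk_{a,b}(\lambda)\ge 2d$ if $a=b=d$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $n$. For $n=1$ we have $K=A_d$, and no such $\lambda$ exists. Let $n\ge2$. For any linear form $l\ne0$, the image of $K$ in $(A/(l))_d$ is again base-point-free of codimension at most $2d$. By induction, the proposition therefore holds for all functionals that are annihilated by a non-zero linear form.

Among the products $l_0l_1\cdots l_t$ of non-zero linear forms that annihilate $\lambda$, choose one with the fewest factors. By Lemma~\ref{lem:split} it exists and $t\le d-1$. The case $t=0$ has just been settled, so let $t\ge1$. For $0\le i\le t$ put
\[
P_i=l_0\cdots l_{i-1},\qquad Q_i=l_{i+1}\cdots l_t,
\]
and define $\lambda_i\in A_{a+b-t}^\vee$ by $\lambda_i(g)=\lambda(P_iQ_ig)$. Then $\lambda_i\ne0$ by minimality, and both $K$ and $l_i$ annihilate $\lambda_i$.

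Let $I$ be the set of integers $i$ with $\max(0,t-b)\le i\le\min(t,a)$, and let $e=\min(s,t)$. Each of $a$, $b$ and $a+b-t$ is at least $s$, so
\[
|I|=\min(t,\,a,\,b,\,a+b-t)+1\ge e+1.
\]
Consider the block matrix $M=(M_{ij})_{i,j\in I}$ with
\[
M_{ij}=\big(\lambda(P_ip\cdot Q_jq)\big)_{p,q},
\]
where $p$ runs through the monomials of degree $a-i$ and $q$ through those of degree $b-t+j$. Since $P_ip\in A_a$ and $Q_jq\in A_b$, we have $\rk M\le\rk_{a,b}(\lambda)$.

For $i>j$ the form $P_iQ_j$ is divisible by $l_0\cdots l_t$, and $M_{ij}=0$. Thus $M$ is block triangular. Its diagonal blocks satisfy
\[
\rk M_{ii}=\rk_{a-i,\,b-t+i}(\lambda_i)\ge s-e+1.
\]
Indeed, for $t\le s$ this is (i) for $\lambda_i$, which holds because $l_i$ annihilates $\lambda_i$. For $t>s$ it only says that $\lambda_i\ne0$. Adding the ranks of the diagonal blocks gives
\[
\rk_{a,b}(\lambda)\ge(e+1)(s-e+1)=s+1+e(s-e),
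\]
which proves (i). If $a=b=d$, then $s=d$ and $1\le e=t\le d-1$. Hence $e(s-e)\ge d-1$, which proves (ii).
\end{proof}

\begin{cor}\label{cor:generate}
A base-point-free subspace $K\subseteq A_d$ with $\codim K<2d$ annihilates no non-zero $\lambda\in A_{2d}^\vee$. Equivalently, $KA_d=A_{2d}$.
\end{cor}
\begin{proof}
If $K$ annihilates $\lambda$, then $\rk_{d,d}(\lambda)\le\codim K<2d$. So $\lambda=0$ by Proposition~\ref{prop:rank}~(ii).
\end{proof}

\begin{rem}
For $n,d\ge3$, Blekherman's theorem \cite[Theorem 2.5]{blekherman} has the same conclusion under the hypothesis $\codim K<3d-2$. He also estimates $\rk_{d,d}(\lambda)$, but by Cayley--Bacharach duality. Filtering along the linear factors of a split form in order to induct on $n$ is an idea from Abedelfatah's work on the Eisenbud--Green--Harris conjecture \cite[Section 4]{abedelfatah}. There the split form is part of the hypothesis, while here Lemma~\ref{lem:split} supplies it.
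\end{rem}

\section{Bounding the codimension}\label{sec:bound}

We state the main result with a parameter $c$, so that one argument gives all three bounds from the introduction.

\begin{thm}\label{thm:main}
Let $U\subseteq A_d$ be a base-point-free subspace of codimension $k$, where $1\le k\le d-1$. If $c$ is a positive integer with
\begin{equation}\label{eq:c}
k(ck+2)<\binom{d+c}{c},
\end{equation}
then $\codim U^2\le ck$.
\end{thm}
\begin{proof}
Suppose not. Then there is a subspace $T\subseteq A_{2d}^\vee$ of dimension exactly $ck+1$ whose elements vanish on $U^2$. Each $\lambda\in T$ defines a linear map
\[
\varphi_\lambda\colon U\to(A_d/U)^\vee,\qquad \varphi_\lambda(u)(q+U)=\lambda(uq),
\]
and $\varphi_\lambda$ depends linearly on $\lambda$. Its kernel $K_\lambda$ annihilates $\lambda$. Since the target has dimension $k$, this kernel has codimension at most $k$ in $U$, and hence at most $2k<2d$ in $A_d$.

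Let $V=\bigcap_{\lambda\in T}K_\lambda$. It suffices to intersect over a basis of $T$, so
\[
\codim V\le k+(ck+1)k<\binom{d+c}{c}.
\]
By Lemma~\ref{lem:complete} there are $u_1,\dots,u_c\in U$ such that $V+\spn(u_1,\dots,u_c)$ is base-point-free.

The equations $\varphi_\lambda(u_1)=\dots=\varphi_\lambda(u_c)=0$ are $ck$ linear conditions on $\lambda\in T$, so they have a solution $\lambda\ne0$. Then $K_\lambda$ contains $V$ and $u_1,\dots,u_c$, and is therefore base-point-free. This contradicts Corollary~\ref{cor:generate}.
\end{proof}

\begin{cor}\label{cor:main}
Let $U\subseteq A_d$ be a base-point-free subspace of codimension $k$, where $1\le k\le d-1$. Then
\begin{enumerate}
\item $\codim U^2\le 4k$,
\item $\codim U^2\le 2k$ if $d\ge 2k$,
\item $\codim U^2\le k$ if $d\ge k(k+2)$.
\end{enumerate}
\end{cor}
\begin{proof}
We check \eqref{eq:c} for $c=4,2,1$.

(i): We have $(k+3)(k+4)>(k+2)(k+5)>12k$, because $k^2-5k+10>0$. Hence
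\[
\binom{d+4}{4}\ge\binom{k+5}{4}>\frac{(12k)^2}{24}=6k^2\ge k(4k+2).
\]

(ii): Here $\binom{d+2}{2}\ge(k+1)(2k+1)>k(2k+2)$.

(iii): Here $d+1>k(k+2)$.
\end{proof}

\begin{rem}\label{rem:compare}
For $k=1$, part (ii) always applies. Thus $\codim U^2\le C(k)$, where $C(1)=2$ and $C(k)=4k$ for $k\ge2$. This constant is at most each of Vill's two bounds.

First, $k^2+\binom{k+2}{3}$ equals $2$ for $k=1$, and for $k\ge2$ both summands are at least $2k$.

Second, take the span of all monomials of degree $k$ in $3k$ variables other than $x_1^k,\dots,x_k^k$. Its square is spanned by monomials and misses the $3k^2$ monomials $x_i^{2k-1}x_j$ with $i\le k$ and $j\le 3k$. Hence $m(3k,k,k)\ge3k^2\ge C(k)$.
\end{rem}

The next example shows that linear growth in $k$ cannot be improved.

\begin{example}
Let $n\ge2$ and $1\le k\le d-1$. Let $U$ be spanned by all monomials of degree $d$ other than $x_1^{d-j}x_2^j$, $1\le j\le k$. It contains every $x_i^d$, so it is base-point-free. Its square misses $x_1^{2d-j}x_2^j$ for $1\le j\le k$, and therefore Corollary~\ref{cor:main}~(iii) is sharp.

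If $d=k+1$, then $U^2$ also misses $x_1^jx_2^{2d-j}$ for $1\le j\le k$, so $\codim U^2\ge2k$. The best bound that depends only on $k$ thus lies between $2k$ and $4k$. We do not know whether it is always $2k$.
\end{example}

\begin{rem}
We return to Gram spectrahedra. Let $f$ be a non-singular sum of squares of degree $2d$, and let $F\subseteq\gram(f)$ be a face of rank $r=\dim A_d-k$ with $1\le k\le d-1$. A common zero of the forms $p_i$ in $f=\sum p_i^2$ would be a singular point of $f$. So Corollary~\ref{cor:main} applies to their span, and \eqref{eq:face} gives
\[
\binom{r+1}{2}-\dim A_{2d}\ \le\ \dim F\ \le\ \binom{r+1}{2}-\dim A_{2d}+4k.
\]
\end{rem}

\end{document}
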